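# Double-logarithmic corrections to the interference contributions in $pp\to e^+\nu_e\mu^+\nu_\mu jj$ at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector-boson-fusion (VBF) approximation for $pp\to e^+\nu_e\mu^+\nu_\mu jj$ omits the interference of $t$-channel with $u$- and $s$-channel diagrams. These terms are known through next-to-leading order (NLO). We derive their leading logarithms at large dijet mass to all orders in the strong and electroweak (EW) couplings, with full colour dependence and off-shell leptons. The result combines tree amplitudes with four functions given in closed form, and it fixes the highest logarithm at NNLO and beyond. For central leptons a single function describes all partonic channels, and the EW and EW–QCD interferences are related without free parameters. The resummed interference remains suppressed by a power of the dijet mass.

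## 1 Introduction

Like-sign W-boson scattering is the cleanest probe of the quartic gauge couplings at the LHC. The signal is selected by requiring two tagging jets of large invariant mass $m_{jj}$. Its QCD corrections are usually computed in the VBF approximation, in which each incoming quark line ends in its own jet.

The NLO QCD corrections in this approximation were obtained in Refs. [1,2,3]. References [1,2] also evaluated the omitted $t$–$u$ interference and $s$-channel diagrams at leading order (LO), and found per-mille effects at $\mathcal O(\alpha^6)$. The interference with QCD-induced production, of $\mathcal O(\alpha_s\alpha^5)$, has the same quark-line topology and amounts to a few per cent [4,5]. All these terms are contained in the complete NLO calculations [5,6], and the approximation was assessed at NLO in Refs. [6,7]. High-energy single logarithms have been resummed for the QCD-induced process [8]. To our knowledge, no result beyond NLO exists for the interferences that involve the EW amplitude.

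Here we show that these interferences receive two powers of $\ln m_{jj}$ per loop, and we sum the resulting terms to all orders. The mechanism is the exchange of two quarks across the rapidity interval between the jets. It was discovered in QED [9] and extended to QCD by Kirschner and Lipatov [10]. Their method has been applied to EW amplitudes [11], to boson emission in $e^+e^-$ annihilation [12], and to mixed QCD–EW ladders [13]. The evolution equation used below and the form of its solution come from this literature. The new results are the reduction of the $W^+W^+jj$ interferences to that equation, Eq. (13), and its consequences, Eqs. (17)–(21).

We work at double-logarithmic (DL) accuracy, which means that the terms $L^{2n}$ are kept at N$^n$LO. This is not a complete NNLO calculation.

## 2 Technical aspects

### 2.1 Definitions

We consider
$$q(p_1)\,q(p_2)\to q(p_3)\,q(p_4)+[e^+\nu_e](k_e)+[\mu^+\nu_\mu](k_\mu),$$
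where $q$ is a quark or an antiquark, and $p_3$, $p_4$ point along $p_1$, $p_2$. There are two massless quark generations and the CKM matrix is the unit matrix. Partons, including photons, are clustered with an infrared-safe algorithm, and the two hardest jets are the tagging jets.

We take $s=(p_1+p_2)^2\to\infty$ with all transverse momenta and $k_e^2,k_\mu^2$ fixed and of order $M\sim M_W$. Widths are held fixed, and the jets keep finite fractions of the incoming momenta. Each lepton pair either also keeps a finite fraction of $p_1$ or $p_2$, or stays at fixed rapidity in the partonic centre-of-mass frame. In the latter case we call it central. We neglect relative corrections of order $M/\sqrt s$ and define
$$L=\ln\frac{m_{jj}^2}{M^2}.$$
The precise value of $M$ is immaterial at DL accuracy. The dynamic scale of Refs. [1,2], $M^2=p_{T,j_1}p_{T,j_2}$, is a natural choice, also for the factorization scale.

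With jet flavours summed, the contribution of interest is
$$\Delta\sigma_{uu}=\sigma_{uu}-\sigma_{uc},\qquad \Delta\sigma_{u\bar d}=\sigma_{u\bar d}-\sigma_{u\bar s},\tag{1}$$
and likewise for the other channels whose incoming quarks belong to one generation. This definition is gauge invariant and infrared safe at every order. It selects the cut diagrams in which both incoming quarks lie on the same fermion trace.

The amplitude splits into two parts. The direct part $\mathcal M_{\rm dir}$ has the quark lines $1\to3$ and $2\to4$. The exchange part $\mathcal M_{\rm ex}$ contains the $u$-channel diagrams for $qq$ and the $s$-channel diagrams for $q\bar q$. Without extra partons, $\Delta\sigma$ is given by $2\,\mathrm{Re}\,\mathcal M_{\rm dir}^*\mathcal M_{\rm ex}$. The term $|\mathcal M_{\rm ex}|^2$ in the $q\bar q$ channels is smaller by a further factor $M^2/s$. All quarks are left-handed, since both lines must change flavour.

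Besides infrared cancellation and mass factorization, we use three established results.

**(A) Regge counting** [10,14]. At leading power, an amplitude without quark exchange contains at most one power of $L$ per loop. Each quark exchanged across a rapidity interval $\Delta y$ suppresses the amplitude by $e^{-\Delta y/2}$, up to logarithms.

**(B) Gribov's theorem** [15], in its non-Abelian and EW form [10,11]. Suppose that a gauge boson has a transverse momentum much smaller than all other transverse loop momenta. Then only its attachments to external legs contribute, and the remaining amplitude is taken on shell. For a boson with a finite energy fraction this is collinear factorization.

**(C) The Kirschner–Lipatov equation** [10], which is stated as Eq. (7) below.

### 2.2 Tree-level building blocks

In the tree diagrams of $\mathcal M_{\rm ex}$, the two quark lines are joined by propagators with virtuality of order $s$. In a physical gauge, emission from these propagators is suppressed by $M/\sqrt s$. What remains is a hard four-quark amplitude, with the lepton pairs radiated through $W^+$ bosons from two of its four legs. Boson masses can be neglected in the hard amplitude.

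We decompose the hard amplitude into $t$-channel colour representations $c=1,8$ and weak isospins $I=0,1$, using
$$P_1=\frac1N\delta_{31}\delta_{42},\quad P_8=2\,T^a_{31}T^a_{42},\qquad \Pi_0=\frac12\delta_{31}\delta_{42},\quad \Pi_1=2\,t^A_{31}t^A_{42}.$$
Here $T^a$ and $t^A$ generate SU($N$), with $N=3$, and SU(2). The Fierz identities read
$$\delta_{41}\delta_{32}=P_1+P_8,\qquad T^a_{41}T^a_{32}=C_FP_1-\frac{1}{2N}P_8,$$
and analogously for SU(2). Summing over gluon, SU(2) and hypercharge exchange gives
$$H^{(0)}=8\pi^2\,\frac{J_1\!\cdot\!J_2}{u}\sum_{c,I}a_{cI}\,P_c\,\Pi_I .\tag{2}$$
The currents are $J_1^\nu=\bar u_3\gamma^\nu P_Lu_1$ and $J_2^\nu=\bar u_4\gamma^\nu P_Lu_2$, and $u=(p_1-p_4)^2$, all evaluated with the momenta entering the hard amplitude. The minus sign for identical fermions has cancelled against the one from the spinor Fierz identity. The coefficients are
$$a_{cI}=\frac{\alpha_s\left(C_F-\tfrac12C_c\right)+\kappa_I}{2\pi},\qquad \kappa_0=\frac{3\alpha_2}{4}+\frac{\alpha_1}{36},\qquad \kappa_1=-\frac{\alpha_2}{4}+\frac{\alpha_1}{36},\tag{3}$$
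with $C_1=0$, $C_8=N$, $\alpha_2=g^2/4\pi=\alpha/\sin^2\theta_W$ and $\alpha_1=\alpha/\cos^2\theta_W$. The $q\bar q$ channels follow from the crossing $p_2\leftrightarrow-p_4$, which turns $u$ into $s$.

Let $X_I$ be the colour-stripped amplitude obtained by radiating both lepton pairs from the legs of $8\pi^2\,\Pi_I\,J_1\!\cdot\!J_2/u$. The tree amplitudes are then
$$\mathcal M^{(0)}_{\rm ex}=\sum_{c,I}a_{cI}P_cX_I,\qquad \mathcal M^{(0)}_{\rm dir}=A_1\,\delta_{31}\delta_{42}+A_8\,T^a_{31}T^a_{42}.\tag{4}$$
Here $A_1$ is the EW amplitude of the VBF approximation, including its non-resonant diagrams, and $A_8$ is the QCD-induced $t$-channel amplitude.

The $X_I$ can be extracted from existing tree-level programs. Let $E_{\rm QCD}$ and $E_{\rm EW}$ be the coefficients of $T^a_{41}T^a_{32}$ and $\delta_{41}\delta_{32}$ in $\mathcal M^{(0)}_{\rm ex}$. Then $2\pi E_{\rm QCD}=\alpha_s(X_0+X_1)$ and $2\pi E_{\rm EW}=\kappa_0X_0+\kappa_1X_1$. Since $\kappa_0-\kappa_1=\alpha_2$,
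$$X_0=\frac{2\pi}{\alpha_2}\Big(E_{\rm EW}-\frac{\kappa_1}{\alpha_s}E_{\rm QCD}\Big),\qquad X_1=\frac{2\pi}{\alpha_2}\Big(\frac{\kappa_0}{\alpha_s}E_{\rm QCD}-E_{\rm EW}\Big).\tag{5}$$

### 2.3 Higher orders

Each loop or unresolved parton supplies at most one logarithm from its transverse momentum $k_T$ and one from its rapidity. A term $L^{2n}$ at N$^n$LO therefore needs both logarithms from each of the $n$ integrations. This requirement leaves only one class of contributions.

*Real emission.* The trace that defines $\Delta\sigma$ passes through $p_1$ and $p_2$. It therefore crosses every rapidity interval between the jets at least twice. By (A), $\Delta\sigma$ is suppressed by at least $M^2/s$, whatever additional partons are produced.

An additional parton cannot have $k_T\gg M$, because it would then form a tagging jet. The region $k_T\ll M$ cancels against the virtual corrections or is absorbed into the parton densities at the scale $M$. The remaining region, $k_T\sim M$, gives at most a rapidity logarithm. Hence real partons, and loops with $k_T\lesssim M$, do not contribute at DL accuracy.

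*The direct amplitude.* The factor $M^2/s$ is already supplied by $\mathcal M_{\rm ex}$, so $\mathcal M_{\rm dir}$ is needed at leading power only. By (A), it can be replaced by its tree value.

*The exchange amplitude.* All its loops must have $k_T\gg M$, so the two $W^+$ bosons have the smallest transverse momenta in the diagram. By (B) they are radiated from the external quark legs, with the tree-level emission factors.

These factors multiply an on-shell four-quark amplitude $H$ with $|t|\lesssim M^2$. It is computed in the unbroken theory with the cutoff $k_T>M$. Its energy differs from $m_{jj}$ by finite momentum fractions, so the same $L$ appears whichever legs radiate. Writing $H$ as in Eq. (2), with $a_{cI}$ replaced by functions $F_{cI}(L)$, we obtain
$$\mathcal M_{\rm ex}=\sum_{c,I}F_{cI}(L)\,P_cX_I .\tag{6}$$

### 2.4 Evolution of the hard amplitude

Consider a single gauge group with coupling $\alpha_G$, quark Casimir $C_q$ and $t$-channel representation $R$. The result (C) is
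$$F(L)=a-b\int_0^L\!d\ell\;\ell\,F(\ell)+\int_0^L\!d\ell\int_0^\ell\!d\ell'\,F(\ell')F(\ell-\ell'),\tag{7}$$
with $a=\alpha_G(C_q-C_R/2)/2\pi$ and $b=\alpha_GC_R/2\pi$. This is the equation for the part of the amplitude that is even under $s\leftrightarrow u$. The odd part has a factor $i\pi$ in place of one $L$, so the same $F$ applies to $qq$ and $q\bar q$ scattering.

To extend Eq. (7) to SU(3)×SU(2)×U(1), we follow its derivation. The diagrams are classified by the virtual state of lowest transverse momentum $k_T$, and $\ell=\ln(s/k_T^2)$.

If this state is a gauge boson, it connects two external legs $i,j$ by (B). For $|s_{ij}|\sim s$ it contributes
$$\frac{\alpha_G}{2\pi}\,\mathbf T_i\!\cdot\!\mathbf T_j\int_0^L d\ell\;\ell\,F(\ell),$$
where all charges are taken as outgoing. The pairs $(1,3)$ and $(2,4)$ have no logarithmic range, because $|t|\lesssim M^2$. The other four pairs sum to $(\mathbf T_1+\mathbf T_3)\cdot(\mathbf T_2+\mathbf T_4)=-C_R$. This term is diagonal in $R$ and additive over the three gauge groups. It vanishes for hypercharge.

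Otherwise the state is a pair of $t$-channel quarks, which splits the diagram into two amplitudes of the same type. The quark propagators are unit matrices in colour and isospin, and $P_c\Pi_I$ is a projector in the $t$ channel. The last term of Eq. (7) is therefore unchanged.

There is no mixing with two-boson states, because both quark lines cross every $t$-channel cut of $\mathcal M_{\rm ex}$. Each $F_{cI}$ thus obeys Eq. (7), with $a=a_{cI}$ from Eq. (3) and
$$b=b_{cI}=\frac{\alpha_sC_c+\alpha_2I(I+1)}{2\pi}.\tag{8}$$

To solve the equation, write $F=\sum_n\phi_nL^{2n}/(2n)!$. Then
$$\phi_0=a,\qquad \phi_{n+1}=\sum_{k=0}^n\phi_k\phi_{n-k}-(2n+1)\,b\,\phi_n ,$$
so that
$$F=a\Big[1+(a-b)\frac{L^2}{2}+(a-b)(2a-3b)\frac{L^4}{24}+\dots\Big].\tag{9}$$

The Laplace transform $f(\omega)=\int_0^\infty dL\,e^{-\omega L}F(L)$ satisfies $\omega f=a+bf'+f^2$. For $b>0$, the substitution $f=b\,v'/v$ gives Hermite's equation $b^2v''-b\omega v'+av=0$. Requiring $f\to a/\omega$ at large $\omega$ selects
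$$f(\omega)=\frac{a}{\sqrt b}\,\frac{D_{p-1}(\omega/\sqrt b)}{D_p(\omega/\sqrt b)},\qquad p=\frac ab,\tag{10}$$
where $D_p$ is the parabolic cylinder function. For $b=0$ the solution is
$$f=\tfrac12\big(\omega-\sqrt{\omega^2-4a}\,\big),\qquad F=a\sum_{n\ge0}\frac{(aL^2)^n}{n!\,(n+1)!}=\frac{\sqrt a}{L}\,I_1(2\sqrt a\,L).\tag{11}$$

The series converges for all $L$. To see this, differentiate Eq. (7) and integrate again with an integrating factor:
$$F(L)=a\,e^{-bL^2/2}+\int_0^L\!d\ell\;e^{-b(L^2-\ell^2)/2}\int_0^\ell\!d\ell'\,F(\ell')F(\ell-\ell').$$
For $b\ge0$ the exponentials lie between 0 and 1. Each term of the iterated solution is therefore bounded in modulus by the corresponding term for $b=0$ and $a\to|a|$. This gives
$$|F(L)|\le\frac{\sqrt{|a|}}{L}\,I_1\big(2\sqrt{|a|}\,L\big)\le|a|\,e^{2\sqrt{|a|}\,L}.\tag{12}$$
The same bound holds for the convergence of the iteration at complex $L$, with the exponentials bounded by $e^{b|L|^2/2}$, so $F$ is entire. For $a>0$ and real $L$ all terms are positive, and hence $F>0$.

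The coefficients can be checked against fixed-order results, because in pure QCD the same functions govern the non-singlet splitting functions at small $x$ [16]. For the colour singlet, Eq. (11) gives $2C_F$, $2C_F^2L^2$ and $\frac23C_F^3L^4$ at the first three orders in $\alpha_s/4\pi$. These agree with the leading terms of $P^+_{\rm ns}$ through three loops [17]. For the octet, Eqs. (3) and (8) give $p=-1/(2N^2)$, the index found in Refs. [10,16].

## 3 Analytic results

The colour average of $P_1$ with $\delta_{31}\delta_{42}$ is $1/N$, and that of $P_8$ with $T^a_{31}T^a_{42}$ is $C_F/N$. The cross terms vanish. Equations (4) and (6) then give the colour-averaged weight of $\Delta\sigma$ on the Born phase space,
$$\boxed{\;\Delta|\mathcal M|^2=\frac2N\,\mathrm{Re}\sum_{I=0,1}\Big[A_1^*\,F_{1I}(L)+C_F\,A_8^*\,F_{8I}(L)\Big]X_I\;}\tag{13}$$
This is the main result. It holds at DL accuracy to all orders in $\alpha_s$ and $\alpha$, and is differential in the jet and lepton momenta. Its ingredients are the tree amplitudes (4) and (5), and the functions (9)–(11) with the parameters (3) and (8).

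The first two terms of Eq. (9) correspond to orders already covered by Refs. [5,6]. The third gives the $L^4$ coefficient of $\Delta\sigma$ at each of the NNLO orders $\alpha^8$, $\alpha_s\alpha^7$, $\alpha_s^2\alpha^6$, $\alpha_s^3\alpha^5$ and $\alpha_s^4\alpha^4$. The terms from the third onwards can be added to the complete NLO prediction without double counting.

For illustration we take $\alpha_s=0.118$, $\alpha_2=0.034$ and $\alpha_1=0.010$. The largest $|a_{cI}|$ belongs to $c=1$, $I=0$, for which $2\sqrt a=0.34$. By Eq. (12), the resummed interference falls relative to the VBF cross section at least as fast as
$$\big(M^2/m_{jj}^2\big)^{0.66}.$$
Thus the double logarithms can weaken the power suppression on which the VBF approximation relies, but they cannot remove it.

### 3.1 Differential distributions for central leptons

VBF selections favour leptons that lie between the tagging jets. When both lepton pairs are central, their emission is eikonal. For $v=e,\mu$ define
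$$\varepsilon_v^\nu=\frac{g}{\sqrt2}\,\frac{\bar u_{\nu_v}\gamma^\nu P_Lv_{v^+}}{k_v^2-M_W^2+iM_W\Gamma_W},\qquad w_v=\frac{p_1\!\cdot\varepsilon_v}{p_1\!\cdot k_v},\qquad \bar w_v=\frac{p_2\!\cdot\varepsilon_v}{p_2\!\cdot k_v}.$$
In $uu\to dd$ each leg can radiate one $W^+$. In units of $g/\sqrt2$, legs 1, 2, 3 and 4 contribute the factors $w$, $\bar w$, $-w$ and $-\bar w$.

Let $h(12\to34)$ denote the flavour components of the hard amplitude. The sum over the six pairs of legs is
$$\begin{aligned}\frac{g^2}{2}\Big\{&-2w_ew_\mu\,h(du\to ud)-2\bar w_e\bar w_\mu\,h(ud\to du)\\&+(w_e\bar w_\mu+\bar w_ew_\mu)\big[h(uu\to uu)+h(dd\to dd)-h(du\to du)-h(ud\to ud)\big]\Big\}.\end{aligned}\tag{14}$$
For $h=\Pi_0$ the first two components vanish and the other four equal $\frac12$, so the sum is zero. For $h=\Pi_1$ the first two equal 1 and the square bracket equals 2. With $j_v=w_v-\bar w_v$, we find
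$$X_0=0,\qquad X_1=\eta\,8\pi^2g^2\,j_ej_\mu\,\frac{J_1\!\cdot\!J_2}{s}.\tag{15}$$
Here $\eta=+1$ for $qq$ and $\bar q\bar q$, where $u\simeq-s$. For $q\bar q$, crossing replaces $u$ by $s$, so $\eta=-1$.

In $A_8$, the eikonal emissions before and after the gluon exchange cancel on each quark line. This amplitude is therefore power suppressed. The EW amplitude takes the form
$$A_1=(J_1\!\cdot\!J_2)\,V,\qquad |J_1\!\cdot\!J_2|=2s .\tag{16}$$
At fixed momentum transfers $p_1-p_3$ and $p_2-p_4$, the function $V$ is rational and homogeneous of degree zero in $p_1$ and in $p_2$. Crossing a quark line preserves its momentum transfer and reverses the sign of its large momentum. Hence $V$ is the same in all channels, and Eq. (13) reduces to
$$\Delta|\mathcal M|^2=\eta\,\frac{64\pi^2g^2}{N}\,s\;\mathrm{Re}\big(V^*j_ej_\mu\big)\,F_{11}(L).\tag{17}$$
Since $a_{11}>0$, the function $F_{11}$ is positive, and the resummation never changes the sign of the interference.

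Equation (17) implies two relations. First, at equal momenta the partonic $t$–$s$ and $t$–$u$ interferences are equal and opposite, order by order at DL accuracy:
$$d\Delta\sigma_{u\bar d}=-\,d\Delta\sigma_{uu}.\tag{18}$$
Second, the two LO interferences have identical distributions, with the ratio
$$\frac{d\Delta\sigma[\alpha^6]}{d\Delta\sigma[\alpha_s\alpha^5]}=\frac{\kappa_1}{\alpha_sC_F}\simeq-0.05 .\tag{19}$$

The QCD corrections to these two LO terms follow from expanding $F_{11}$ to first order in $\alpha$. Set $a_0=\alpha_sC_F/2\pi$, $r=\sqrt{\omega^2-4a_0}$ and $f=f_0+f_1$, where $f_0=(\omega-r)/2$. Linearizing the equation for $f$, with $b=\alpha_2/\pi$, gives $rf_1=\kappa_1/2\pi+bf_0'$. Therefore
$$2\pi f_1=\frac{\kappa_1}{r}+\alpha_2\Big(\frac1r-\frac{\omega}{r^2}\Big).$$
The inverse transforms of $1/r$ and $\omega/r^2$ are $I_0(x)$ and $\cosh x$, where
$$x=L\sqrt{2\alpha_sC_F/\pi}.$$
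The $K$ factors that sum the orders $\alpha_s^{n+1}\alpha^5$ and $\alpha_s^n\alpha^6$ are thus
$$K_5=\frac{2I_1(x)}{x}=1+\frac{x^2}{8}+\frac{x^4}{192}+\dots,\tag{20}$$
$$K_6=I_0(x)+\rho\,\big[\cosh x-I_0(x)\big]=1+\frac{1+\rho}{4}\,x^2+\frac{3+5\rho}{192}\,x^4+\dots,\tag{21}$$
with $\rho=-\alpha_2/\kappa_1=4/(1-\frac19\tan^2\theta_W)$. Their $x^2$ and $x^4$ terms agree with Eq. (9).

| $L$ | $m_{jj}$ for $M=100$ GeV | $K_5$ | $K_6$ | $F_{11}/a_{11}$ |
|---|---|---|---|---|
| 4 | 0.74 TeV | 1.21 (1.20) | 3.39 (3.06) | 1.11 (1.10) |
| 5 | 1.2 TeV | 1.35 (1.31) | 5.06 (4.21) | 1.17 (1.16) |
| 6 | 2.0 TeV | 1.52 (1.45) | 7.45 (5.63) | 1.24 (1.23) |

*Table 1: DL $K$ factors from summing the series (9), (20) and (21), with the NLO truncations in parentheses. The last column refers to the total interference and includes all orders in $\alpha$.*

Table 1 shows that the smallness of the $\mathcal O(\alpha^6)$ interference at LO is a poor guide to higher orders. From $\mathcal O(\alpha_s\alpha^6)$ onwards, this series includes EW double logarithms acting on the much larger gluon-exchange amplitude. Because $\kappa_1<0$, its growth partly cancels that of $K_5$, and the correction to the total interference is moderate.

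Published LO results allow a qualitative comparison, although their cuts are not asymptotic. Reference [5] quotes EW–QCD interferences of $+4\%$ in the $uu$ channel and $-1.2\%$ in the $u\bar d$ channels. The signs are opposite, as in Eq. (18). Equation (19) then suggests a negative EW $t$–$u$ interference at the per-mille level. With different cuts, Table 1 of Ref. [1] gives $1.2218(2)-1.2230(2)=-0.0012(3)$ fb, or $-0.1\%$.

The scope of these results is limited in three ways.

- Subleading logarithms, including running-coupling effects, are not resummed and can be sizeable for $L\approx5$.
- Triboson production with a radiated gluon as a tagging jet contributes to $\Delta\sigma$ from NLO onwards [7]. It has no leading double logarithm, but it is enhanced by the W resonance and must be taken from the fixed-order calculation.
- Gluon-initiated channels, and colour exchange between two separate quark traces as studied for Higgs production in Ref. [18], are not part of $\Delta\sigma$.
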